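\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\operatorname{E}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimax volatility estimation in microstructure noise models with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax risk for estimating the instantaneous volatility of a
Wiener integral with an arbitrary kernel, observed under Gaussian noise. Over
Sobolev classes one variational formula gives the risk up to a constant factor,
for every kernel and every sample size. The formula is asymptotically exact when
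the risk tends to zero and no single direction dominates it. Over H\"older
classes we prove explicit lower and upper bounds for every kernel. For
minimum-phase convolution kernels with a regular spectrum we obtain the optimal
rate and the exact constant. This proves the conjecture of Munk and
Schmidt-Hieber on the kernels $(t-s)^q$, for all $q>-1/2$ and every degree of
smoothness. For general kernels, the rate is determined neither by the order of
the zero on the diagonal nor by the eigenvalues of the covariance operator.
\end{abstract}

\section{Introduction and Discussion}

Let $W$ be a standard Brownian motion and let $k_1,\ldots,k_n\in L_2[0,1]$ be
known functions. Suppose that we observe
\begin{equation}\label{eq.mod}
 Y_i=\int_0^1k_i(s)\sigma(s)\,dW_s+\tau\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where the $\epsilon_i$ are i.i.d.\ $\mathcal N(0,1)$, independent of $W$, and
$\tau>0$ is known. We wish to estimate the deterministic function
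$\theta=\sigma^2$ in $L_2$-loss. The choice
$k_i(s)=K(s,i/n)\mathbb I_{\{s\le i/n\}}$ gives noisy high-frequency
observations of the Volterra process $\int_0^tK(s,t)\sigma(s)\,dW_s$. Irregular
designs are included. So are Gaussian errors with any known nonsingular
covariance, after a linear transformation of the data.

The case $K=1$ is the basic microstructure noise model. Gloter and Jacod
\cite{GJ} found its parametric efficiency bound, and rate-optimal and adaptive
estimators of $\theta$ are given in \cite{MS2,HMS}. Rei\ss\ \cite{Rei} proved
asymptotic equivalence to a Gaussian shift for H\"older smoothness
$\alpha>(1+\sqrt5)/4$. For fractional kernels the efficiency theory known to us
is parametric (Gloter and Hoffmann \cite{GH}, Sabel and Schmidt-Hieber \cite{SS},
Szymanski and Takabatake \cite{ST}). Butucea et {\it al.} \cite{BMR} treat general
Gaussian covariance models, but require bounded condition numbers and a good
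approximation in a space of low dimension.

Munk and Schmidt-Hieber \cite{MS1} proved lower bounds for $K=1$ and $K=t-s$,
with $\alpha>1/2$. They conjectured that for $K=(t-s)^q$, $q\ge0$, the optimal
rate is
\begin{equation}\label{eq.conj}
 n^{-\alpha/[(2q+2)(2\alpha+1)]},
\end{equation}
and they posed the problem of treating general $K$. The obstacle they identified
is that the spectral decomposition of the process is unknown. We prove the
conjecture and determine the minimax risk over Sobolev classes for arbitrary
kernels. No spectral decomposition is needed.

Let $u$ be an upper bound for $\theta$. Let $B(s,t)$ be the covariance kernel of
the conditional mean of the white noise $\dot W$ given $Y$, computed under
$\theta\equiv u$. Theorem \ref{thm.exact} shows that, for every kernel,
estimation of $\theta$ is as hard as the linear inverse problem
\begin{equation}\label{eq.lin}
 Z=J^{1/2}\theta+\text{white noise},\qquad J(s,t)=\frac{B(s,t)^2}{2u^2}.
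\end{equation}
For every $n$ the Sobolev risk equals a functional $\Phi$ of $J$, up to a factor
that does not depend on the kernel or on $\tau$. The ratio tends to one if
$\Phi\to0$ and the two-point lower bound is of smaller order than $\Phi$.

Theorem \ref{thm.hoelder} gives bounds over H\"older classes that are easy to
evaluate. The squared risk is always at least of order
$(1+\Tr B^2)^{-2\alpha/(2\alpha+1)}$. Here $\Tr B^2$ is a smoothed count of the
eigenvalues above the noise level, as in the heuristic of \cite{MS1}. In the
other direction, suppose that each increment of $W$ on a grid of mesh $1/N$ can
be predicted from the data with squared correlation at least $\rho_0>1/2$. Then
the squared risk is at most of order $N^{-2\alpha/(2\alpha+1)}$, whatever the
kernel does otherwise. The threshold $1/2$ cannot be lowered.

Theorem \ref{thm.conv} evaluates the risk for minimum-phase convolution kernels
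with a regular spectrum. The result is Pinsker's bound, with the sample size
replaced by a Whittle-type information. This yields (\ref{eq.conj}) for all
$\alpha>0$ and all $q>-1/2$, including rough kernels, and it yields the exact
constant over Sobolev classes.

Outside this class the familiar explanations of the rate can fail. The kernel
$K=(t-s)+\mathbb I_{\{t-s\ge1/2\}}$ has a zero of order one, which suggests the
effective sample size $n^{1/4}$. On $[1/2,1]$ its paths are as rough as Brownian
motion, and its covariance eigenvalues decay like $j^{-2}$; both facts suggest
$n^{1/2}$. The correct value is $n^{1/6}$. For a Gaussian blur it is
$\log n/\log\log n$ (Corollary \ref{cor.ex}).

Several ingredients come from earlier work. For linear observations, the
functional $\Phi$ and its sharpness up to a constant are due to Pathak et
{\it al.} \cite{PWX}; see also Pinsker \cite{Pin} and Juditsky and Nemirovski
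\cite{JN}. The use of van Trees' inequality for Pinsker's bound goes back to
Belitser and Levit \cite{BL}. Our statistic $S$ is essentially the Gaussian
score, which is also used in \cite{BMR}. The first step of the estimator in
Theorem \ref{thm.hoelder} generalizes pre-averaging \cite{Jac}.

As in the conjecture, $\sigma$ depends only on the integration variable, so the
model $\sigma(t)W_t$ of \cite{MS1} is not covered. Our estimators use the kernel
and the parameters of the class. For arbitrary kernels the two H\"older bounds
need not match. The upper bounds extend to stochastic volatility and
non-Gaussian errors (Remark \ref{rem.random}).

\section{Results}

Fix $0\le l<u$. For a class $\Theta$ of functions with values in $[l,u]$ put
\[
 R(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|_2^2 .
\]
We write $c,C$ for positive constants that may change from line to line, and
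$\|\cdot\|_F$ for the Frobenius or Hilbert--Schmidt norm. Define
$T:L_2[0,1]\to\R^n$ and two further operators by
\[
 (Tf)_i=\frac{\sqrt u}{\tau}\int k_if,\qquad \Sigma=I+TT^*,\qquad
 B=T^*\Sigma^{-1}T=I-(I+T^*T)^{-1}.
\]
Then $0\le B\le I$, and $B$ has rank at most $n$. We denote its kernel by
$B(s,t)$. Give the space $\mathbb S_n$ of symmetric $n\times n$ matrices the
inner product $\langle A,A'\rangle=\frac12\Tr(AA')$, with norm $|A|$. For bounded
$h$, viewed as a multiplication operator, let
\[
 D_h=u^{-1}\Sigma^{-1/2}ThT^*\Sigma^{-1/2},\qquad
 J(h)=|D_h|^2=\frac1{2u^2}\iint B(s,t)^2h(s)h(t)\,ds\,dt .
\]
All our estimators are linear in the statistic
\[
 S=\Sigma^{-1/2}\big(\tau^{-2}YY^t-I\big)\Sigma^{-1/2}.
\]
The first lemma links (\ref{eq.mod}) to (\ref{eq.lin}).

\begin{lem}\label{lem.basic}
\begin{itemize}
\item[(i)] If $0\le\theta\le u$, then $\E S=D_\theta$ and
$\E\langle A,S-D_\theta\rangle^2\le|A|^2$ for all $A\in\mathbb S_n$.
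\item[(ii)] If $0<v\le\theta\le u$, the Fisher information at $\theta$ in the
direction $h$ is at most $(u/v)^2J(h)$.
\item[(iii)] Let $\sigma$ be progressively measurable for a filtration in which
$W$ is a Brownian motion, with $\sigma^2\le u$. Let the $\epsilon_i$ be i.i.d.,
independent of $(\sigma,W)$, with mean $0$, variance $1$ and finite fourth moment.
Then $\E\langle A,S-D_\theta\rangle^2\le C|A|^2$, where $C$ depends only on
$\E\epsilon_1^4$.
\end{itemize}
\end{lem}

\begin{proof}
The vector $\tau^{-1}\Sigma^{-1/2}Y$ is centered Gaussian with covariance
$G=\Sigma^{-1}+D_\theta$. We have $G\le I$, and $G\ge(v/u)I$ if $\theta\ge v$. The
variance in (i) equals $\frac12\|G^{1/2}AG^{1/2}\|_F^2$. The information in (ii)
equals $\frac12\|G^{-1/2}D_hG^{-1/2}\|_F^2$. Both claims follow.

For (iii), put $f(s)=\tau^{-1}\Sigma^{-1/2}(k_i(s))_{i\le n}$,
$X_t=\int_0^tf\sigma\,dW$ and $\zeta=\Sigma^{-1/2}\epsilon$. Then
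$u\int ff^t\le I$, so $\E X_sX_s^t\le I$ for all $s$. By It\^o's formula,
\[
 2\langle A,S-D_\theta\rangle=2\int_0^1X_s^tAf(s)\sigma(s)\,dW_s+2X_1^tA\zeta
 +\big(\zeta^tA\zeta-\E\zeta^tA\zeta\big).
\]
Each of the three terms has second moment at most $C\|A\|_F^2$.
\end{proof}

We begin with Sobolev classes. Let $h_j$ be the coefficients of $h$ in the basis
$\phi_0=1$, $\phi_j(s)=\sqrt2\cos(\pi js)$. For $\alpha>1/2$ and $Q>0$ put
\[
 |h|_\alpha^2=\sum_{j\ge1}(\pi j)^{2\alpha}h_j^2,\qquad
 \mathcal S=\{\theta:\ l\le\theta\le u,\ |\theta|_\alpha^2\le Q\}.
\]
Let $P_M$ be the orthogonal projection onto
$V_M=\operatorname{span}(\phi_0,\ldots,\phi_M)$. The Cauchy--Schwarz inequality
gives, for all $j\ge1$,
\begin{equation}\label{eq.sup}
 \|h\|_\infty^2\le C\big(j\|h\|_2^2+j^{1-2\alpha}|h|_\alpha^2\big),\qquad
 \|h-P_jh\|_\infty^2\le Cj^{1-2\alpha}|h|_\alpha^2 .
\end{equation}
On $V_M$ we write $J$ and $\Lambda$ for the matrices of the quadratic forms
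$J(h)$ and $|h|_\alpha^2$. Let $\mathcal O_M$ be the set of positive semidefinite
matrices $\Omega$ on $V_M$ with $\Tr(\Lambda\Omega)\le Q$ and
$\Omega_{00}\le u^2$. Define
\[
 \Phi=\sup_M\sup_{\Omega\in\mathcal O_M}\Tr\big(\Omega^{-1}+J\big)^{-1},\qquad
 w^2=\sup\big\{\|h\|_2^2:\ |h|_\alpha^2/Q+J(h)\le1\big\}.
\]
The trace is extended to singular $\Omega$ by continuity. Thus $\Phi$ is the
largest Bayes risk in (\ref{eq.lin}) among Gaussian priors that satisfy the
constraints on average. The number $w$ is the modulus of continuity that governs
two-point lower bounds.

\begin{thm}\label{thm.exact}
Assume model (\ref{eq.mod}) and $\alpha>1/2$.
\begin{itemize}
\item[(i)] There is a $c>0$, depending only on $\alpha,Q,l,u$, such that for all
$n$, $\tau$ and $k_1,\ldots,k_n$,
\[
 c\,\Phi\le R(\mathcal S)\le\Phi .
\]
\item[(ii)] Along any sequence of models with $\Phi\to0$ and $w^2/\Phi\to0$, we
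have $R(\mathcal S)/\Phi\to1$.
\end{itemize}
\end{thm}

\begin{proof}
{\it Upper bound.} Let $D:V_M\to\mathbb S_n$ be the map $h\mapsto D_h$, so that
$D^*D=J$. For a linear map $U:\mathbb S_n\to V_M$ and $\Omega\in\mathcal O_M$ put
\[
 \Psi(U,\Omega)=\Tr\big((UD-I)\Omega(UD-I)^*\big)+\|U\|_F^2 .
\]
Completing the square gives $\min_U\Psi(U,\Omega)=\Tr(\Omega^{-1}+J)^{-1}$. The
function $\Psi$ is convex and coercive in $U$ and affine in $\Omega$, and
$\mathcal O_M$ is compact and convex. By the minimax theorem there is a $U$ with
$\Psi(U,\Omega)\le\Phi$ for all $\Omega\in\mathcal O_M$. In particular
$\|U\|_F^2\le\Phi$.

Let $\theta\in\mathcal S$. Lemma \ref{lem.basic}(i) gives
\[
 \E\|US-\theta\|_2^2\le\|UD_\theta-\theta\|_2^2+\|U\|_F^2 .
\]
With $P_M\theta$ in place of $\theta$, the right side is $\Psi(U,\Omega)$ for
$\Omega=(P_M\theta)(P_M\theta)^t\in\mathcal O_M$. The replacement changes
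$\|UD_\theta-\theta\|_2$ by at most
\[
 \Phi^{1/2}J(\theta-P_M\theta)^{1/2}+\|\theta-P_M\theta\|_2 .
\]
Since $J(h)\le n\|h\|_\infty^2/(2u^2)$, this tends to zero as $M\to\infty$,
uniformly on $\mathcal S$, by (\ref{eq.sup}). Hence $R(\mathcal S)\le\Phi$.

{\it Lower bound in (i).} Fix a positive definite $\Omega\in\mathcal O_M$ and put
\[
 \theta_*=\frac{l+u}2,\qquad
 \|h\|_\circ=\max\Big(\frac{|h|_\alpha}{\sqrt Q},\ \frac{4\|h\|_\infty}{u-l}\Big).
\]
If $\|h\|_\circ\le1$, then $\theta_*+h$ belongs to $\mathcal S$ and is at least
$u/4$. For $H\sim\mathcal N(0,\Omega)$, (\ref{eq.sup}) gives
$\E\|H\|_\circ^2\le C_0^2$, where $C_0\ge1$ depends only on $\alpha,Q,l,u$. Apply
Lemma \ref{lem.vt} to $\Omega/(64C_0^2)$ with $\eta=1/4$ and $\lambda=1/8$. This
yields $R(\mathcal S)\ge c\Tr(\Omega^{-1}+J)^{-1}$. Now take the supremum over
$\Omega$ and $M$.

{\it Proof of (ii).} We modify the prior so that it concentrates on $\mathcal S$
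near the constant $u$, while its Bayes risk hardly changes. Fix a small $\eps>0$
and a positive definite $\Omega\in\mathcal O_M$. Put
\[
 \Lambda'=\frac{\Lambda}{\eps Q},\qquad
 \Omega'=\big(\Omega^{-1}+\eps J+\Lambda'\big)^{-1},\qquad
 \Gamma=\big(\Omega^{-1}+(1+\eps)J\big)^{-1}.
\]
From $\Tr(\Lambda\Omega)\le Q$ we get $\Omega^{-1}\ge\Lambda/Q$. Hence
$\Gamma\le w^2I$. Moreover $\Gamma\le\Omega$, so that
$\Tr(\Lambda'\Gamma)\le1/\eps$. The inequality
$(\Gamma^{-1}+\Lambda')^{-1}\ge\Gamma-\Gamma\Lambda'\Gamma$ therefore gives
\begin{equation}\label{eq.loss}
 \Tr\big(\Omega'^{-1}+J\big)^{-1}\ge\frac1{1+\eps}\Tr\big(\Omega^{-1}+J\big)^{-1}
 -\frac{w^2}\eps .
\end{equation}
The definition of $\Omega'$ also shows that
\[
 \Tr(\Lambda\Omega')\le Q,\qquad \Omega'^{1/2}\Lambda\Omega'^{1/2}\le\eps QI,\qquad
 \Tr\Omega'\le\Phi/\eps .
\]
Let $\eta=\eps^{1/4}$ and $H\sim\mathcal N(0,(1-3\eta)^2\Omega')$. By
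(\ref{eq.sup}),
\[
 \E\|H\|_\infty^2\le C\inf_j\big(j\Phi/\eps+j^{1-2\alpha}Q\big)\to0,
\]
uniformly in $\Omega$ and $M$. Take $\theta_*=u-\eps$, $v=u-2\eps$ and
$\|h\|_\circ=\max(|h|_\alpha/\sqrt Q,\|h\|_\infty/\eps)$. Far enough along the
sequence, the assumptions of Lemma \ref{lem.vt} hold with $\lambda=\eta^2$.
Together with (\ref{eq.loss}) this gives
\[
 R(\mathcal S)\ge c(\eps)\Big(\frac{\Phi}{1+\eps}-\frac{w^2}\eps\Big),
\]
where $c(\eps)\to1$ as $\eps\to0$. Divide by $\Phi$, pass to the limit along the
sequence, and let $\eps\to0$.
\end{proof}

We turn to H\"older classes. For $\alpha>0$ let $p$ be the largest integer
smaller than $\alpha$, and put
\[
 \mathcal C=\big\{\theta:\ l\le\theta\le u,\
 |\theta^{(p)}(x)-\theta^{(p)}(y)|\le L|x-y|^{\alpha-p}\ \text{for all }x,y\big\}.
\]
(The convention of \cite{MS1} differs slightly for integer $\alpha$. The proofs
apply to both.) For a unit vector $e\in L_2[0,1]$ let
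\begin{equation}\label{eq.rho}
 \rho(e)=\langle e,Be\rangle
 =\max_{a\in\R^n\setminus\{0\}}\frac{\langle e,T^*a\rangle^2}{\|T^*a\|_2^2+|a|^2}.
\end{equation}
This is the squared multiple correlation between $\int e\,dW$ and $Y$ when
$\theta\equiv u$.

\begin{thm}\label{thm.hoelder}
Assume model (\ref{eq.mod}) and $\alpha>0$.
\begin{itemize}
\item[(i)] For every interval $I\subset[0,1]$ of positive length,
\[
 R(\mathcal C)\ge c\Big(1+\iint_{I\times I}B(s,t)^2\,ds\,dt\Big)^{-2\alpha/(2\alpha+1)},
\]
where $c>0$ depends only on $\alpha,L,l,u$ and the length of $I$.
\item[(ii)] Let $\rho_0\in(1/2,1)$. Suppose that each cell $I_j=[(j-1)/N,j/N]$,
$j=1,\ldots,N$, supports a unit vector $e_j$ with $\rho(e_j)\ge\rho_0$. Then there
is an estimator with
\[
 \sup_{\theta\in\mathcal C}\sup_{x\in[0,1]}\E\big(\hat\theta(x)-\theta(x)\big)^2
 \le CN^{-2\alpha/(2\alpha+1)},
\]
where $C$ depends only on $\alpha,L,u,\rho_0$.
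\end{itemize}
\end{thm}

\begin{proof}
(i) Let $d$ denote the double integral. Divide $I$ into $m$ equal parts, and
place on each a rescaled copy $\psi_j$ of a fixed smooth bump, with
$\|\psi_j\|_2=1$. If $|a_j|\le cm^{-\alpha-1/2}$ for all $j$, then
$(l+u)/2+\sum_ja_j\psi_j$ belongs to $\mathcal C$ and is at least $u/4$. Give the
$a_j$ independent $\cos^2$ priors on this range. Each has Fisher information
$Cm^{2\alpha+1}$.

The kernel $B^2$ is nonnegative and the supports are disjoint, so
$\sum_jJ(\psi_j)\le Cmd$. A positive definite $m\times m$ matrix $G$ satisfies
$\Tr G^{-1}\ge m^2/\Tr G$. Hence (\ref{eq.vt}) and Lemma \ref{lem.basic}(ii) give
\[
 R(\mathcal C)\ge\frac{c\,m}{m^{2\alpha+1}+d}.
\]
Choose $m=\lceil(1+d)^{1/(2\alpha+1)}\rceil$.

(ii) Put $g_j=Be_j$ and $v_j=\Sigma^{-1/2}Te_j$. Since $B^2\le B$,
\[
 \frac14\le\rho(e_j)^2=\langle g_j,e_j\rangle^2\le\int_{I_j}g_j^2
 \le\|g_j\|_2^2\le\rho(e_j).
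\]
So the probability density $g_j^2/\|g_j\|_2^2$ gives mass at least $\rho_0$ to
$I_j$. We write it as $\rho_0\nu_j+(1-\rho_0)\nu_j'$, with probability densities
$\nu_j$ on $I_j$ and $\nu_j'$ on $[0,1]$. Define
\[
 Z_j=\frac{u\,v_j^tSv_j}{\|g_j\|_2^2}
 =\rho_0\int\theta\nu_j+(1-\rho_0)\int\theta\nu_j'+\xi_j,
 \qquad \xi_j=\frac{u\,v_j^t(S-D_\theta)v_j}{\|g_j\|_2^2}.
\]
The Gram matrix of the $v_j$ is $(\langle e_i,Be_j\rangle)_{i,j}\le I$. Therefore
$\|\sum_ja_jv_jv_j^t\|_F^2\le\sum_ja_j^2$, and Lemma \ref{lem.basic}(i) gives
\begin{equation}\label{eq.xi}
 \E\Big(\sum_ja_j\xi_j\Big)^2\le32u^2\sum_ja_j^2\qquad\text{for all }a\in\R^N.
\end{equation}
Regard $Z$ and $\xi$ as step functions, and let $\mathcal Mf(x)=\int f\nu_j'$ for
$x\in I_j$. Then
\[
 Z=\rho_0\theta+(1-\rho_0)\mathcal M\theta+\beta+\xi,\qquad
 \|\beta\|_\infty\le CN^{-\min(\alpha,1)} .
\]
The term $\mathcal M\theta$ is nonlocal and need not be smooth. We remove it by a
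fixed point argument, which requires a smoother with norm close to one.

Let $\chi=\delta^{-1}\mathbb I_{[0,\delta]}-P$ on $[0,1]$. Here $P$ is the
polynomial of degree at most $p$ for which $\int\chi=1$ and
$\int y^j\chi(y)\,dy=0$, $j=1,\ldots,p$. The moments of $P$ are $O(\delta)$, so
$\|\chi\|_1=1+O(\delta)$. As $\rho_0>1/2$, we can fix $\delta$ such that
\[
 \lambda:=\|\chi\|_1(1-\rho_0)/\rho_0<1 .
\]
With $b=\frac12N^{-1/(2\alpha+1)}$ put $\Pi f(x)=\int_0^1\chi(y)f(x\pm by)\,dy$,
taking the plus sign if and only if $x\le1/2$. Taylor's formula gives
$\|\Pi\theta-\theta\|_\infty\le Cb^\alpha$, and (\ref{eq.xi}) gives
$\E(\Pi\xi(x))^2\le C/(Nb)$.

Define $\hat\theta$ as the unique bounded solution of
\[
 \rho_0\hat\theta=\Pi\big(Z-(1-\rho_0)\mathcal M\hat\theta\big).
\]
It exists because $\lambda<1$, and it is linear in $Z$. Its error satisfies
\[
 \hat\theta-\theta=(\Pi\theta-\theta)+\rho_0^{-1}\Pi(\beta+\xi)
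 -\frac{1-\rho_0}{\rho_0}\,\Pi\mathcal M(\hat\theta-\theta).
\]
Let $r=\sup_x(\E(\hat\theta(x)-\theta(x))^2)^{1/2}$, which is finite. Minkowski's
inequality yields
\[
 r\le C\big(b^\alpha+N^{-\min(\alpha,1)}+(Nb)^{-1/2}\big)+\lambda r .
\]
Hence $r\le CN^{-\alpha/(2\alpha+1)}$.
\end{proof}

\begin{rem}
Part (ii) fails for every $\rho_0<1/2$. Take $N=2n$,
$e_j=\sqrt N\,\mathbb I_{I_j}$ and $k_i=e_i+e_{i+n}$. Then
$\rho(e_j)=u/(2u+\tau^2)$, which is close to $1/2$ for small $\tau$. But the law of
$Y$ depends only on $\theta(s)+\theta(s+1/2)$, so $R(\mathcal C)$ stays bounded
away from zero.
\end{rem}

\begin{rem}\label{rem.random}
In the upper bounds of Theorems \ref{thm.exact}(i) and \ref{thm.hoelder}(ii), the
bias estimates hold pathwise. The stochastic error enters only through
$\E\langle A,S-D_\theta\rangle^2$. By Lemma \ref{lem.basic}(iii), both bounds remain
valid up to a constant factor for adapted random volatility with paths in the
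class, and for non-Gaussian errors with four moments.
\end{rem}

Next we consider convolution kernels $K(s,t)=k(t-s)$, with $k$ and $\tau$ fixed,
under the following assumption.

\medskip\noindent
{\bf (K)} {\it For some $\gamma\ge0$ the function $e^{-\gamma t}k(t)$ belongs to
$L_2(0,\infty)$, and its Laplace transform $F$ is a bounded outer function in the
right half-plane. Moreover $|F(i\omega)|/\kappa(|\omega|)\to1$ as
$|\omega|\to\infty$, where $\kappa$ is positive, continuous and decreasing on
$[1,\infty)$, and for some $1/2<\beta_1\le\beta_2$,}
\[
 c\lambda^{-\beta_2}\le\kappa(\lambda\omega)/\kappa(\omega)\le C\lambda^{-\beta_1},
 \qquad\lambda,\omega\ge1 .
\]

That $F$ is outer means that the kernel has minimum phase. This holds for the
canonical moving average representation of any purely nondeterministic stationary
Gaussian process. Assumption (K) covers power kernels, gamma kernels and
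invertible continuous-time ARMA kernels. For large $n$ define $N$ and
$\mathcal I_n$ by
\[
 \kappa(N)^2=\frac{\tau^2}{un},\qquad
 \mathcal I_n=\frac1{4\pi}\int_\R
 \Big(\frac{|F(i\omega)|^2}{u|F(i\omega)|^2+\tau^2/n}\Big)^2d\omega .
\]

\begin{thm}\label{thm.conv}
Assume (K). Then $\mathcal I_n\asymp N$, and the following holds as $n\to\infty$.
\begin{itemize}
\item[(i)] For every $\alpha>0$, $R(\mathcal C)\asymp N^{-2\alpha/(2\alpha+1)}$.
\item[(ii)] For every $\alpha>1/2$,
\[
 R(\mathcal S)\sim r_n:=\big((2\alpha+1)Q\big)^{1/(2\alpha+1)}
 \Big(\frac{\alpha}{\pi(\alpha+1)\,\mathcal I_n}\Big)^{2\alpha/(2\alpha+1)} .
\]
\end{itemize}
\end{thm}

\begin{proof}
We use Lemma \ref{lem.local}, which compares $B$ with a convolution kernel
$B^\circ$. In its notation $\mathcal I_n=N(4\pi u^2)^{-1}\int b_n^2$, and this is
of order $N$.

(i) Part (b) of the lemma gives $\iint B^2\le CN$. The lower bound follows from
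Theorem \ref{thm.hoelder}(i).

For the upper bound let $e$ be the normalized indicator of an interval of length
$A_0/N$. By part (a) and Fatou's lemma, we can fix an integer $A_0$ such that
$\langle e,B^\circ e\rangle\ge7/8$ for large $n$. Apply part (c) with
$\eps=1/(64A_0)$. It gives $\rho(e)\ge3/4$ whenever the interval has distance at
least $A/N$ from $\{0,1\}$. Hence Theorem \ref{thm.hoelder}(ii) applies with
$\lfloor N/(2A+A_0)\rfloor$ cells.

(ii) Choose $M$ with $N^{1/(2\alpha+1)}=o(M)$ and $M=o(N)$. We first show that
\begin{align}
 J(h-P_Mh)&\le CNM^{-2\alpha}|h|_\alpha^2,\label{eq.tail}\\
 J(h)&=(1+o(1))\,\mathcal I_n\|h\|_2^2\qquad\text{uniformly in }h\in V_M.
 \label{eq.szego}
\end{align}
Cover $[0,1]$ by $\lceil N\rceil$ subintervals $I$ of length $1/N$, which are
disjoint except for the last one. Put $\|h\|_*^2=N^{-1}\sum_I\sup_Ih^2$. The
inequality $2|h(s)h(t)|\le h(s)^2+h(t)^2$ and part (b) of the lemma give
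$J(h)\le CN\|h\|_*^2$.

For $h\in V_j$ we have $\|h'\|_2\le\pi j\|h\|_2$ and
$\sup_Ih^2\le N\int_Ih^2+2\int_I|hh'|$. Hence
\[
 \|h\|_*^2\le C(1+j/N)\|h\|_2^2 .
\]
Applying this to the dyadic blocks of $h-P_Mh$ gives
\[
 \|h-P_Mh\|_*\le C|h|_\alpha\sum_{i\ge0}2^{i/2}(2^iM)^{-\alpha}
 \le CM^{-\alpha}|h|_\alpha,
\]
which proves (\ref{eq.tail}).

Now let $h\in V_M$, extended by zero, and fix $\eps>0$. By parts (b) and (c),
$\int_I\int|B^2-(B^\circ)^2|$ is at most $C$ for every $I$. It is at most
$C\sqrt\eps$ for all but $2A+4$ of the intervals. Since
$\|h\|_\infty^2\le(2M+1)\|h\|_2^2$, replacing $B$ by $B^\circ$ changes $J(h)$ by
at most $C(\sqrt\eps N+(A+2)M)\|h\|_2^2$. Next,
\[
 \iint B^\circ(s,t)^2h(s)h(t)\,ds\,dt=N\int\check b_n(y)^2
 \Big(\|h\|_2^2-\tfrac12\|h(\cdot+y/N)-h\|_2^2\Big)dy .
\]
The first term equals $2u^2\mathcal I_n\|h\|_2^2$. In the second we have
\[
 \|h(\cdot+y/N)-h\|_2^2\le C\min(1,M|y|/N)\|h\|_2^2 .
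\]
The functions $\check b_n$ form a relatively compact set in $L_2$, so this term is
$o(N)\|h\|_2^2$. This proves (\ref{eq.szego}).

We now use Pinsker's solution of the sequence model with noise variance
$1/\mathcal I_n$ (\cite{Pin}, \cite[Chapter 3]{Tsy}). Let
\[
 \lambda_j=\big(1-(j/m)^\alpha\big)_+,\qquad
 s_j=\mathcal I_n^{-1}\big((m/j)^\alpha-1\big)_+,\qquad j\ge1,
\]
where $m$ solves $\sum_j(\pi j)^{2\alpha}s_j=Q$. Put $\lambda_0=1$ and $s_0=0$. Then
$m\asymp N^{1/(2\alpha+1)}$ and
\begin{equation}\label{eq.pinsker}
 \sup_{|\theta|_\alpha^2\le Q}\sum_{j\ge0}\Big((1-\lambda_j)^2\theta_j^2
 +\frac{\lambda_j^2}{\mathcal I_n}\Big)\sim\sum_{j\ge0}\frac{s_j}{1+\mathcal I_ns_j}
 \sim r_n .
\end{equation}

Let $\tilde\theta$ minimize $|S-D_g|$ over $g\in V_M$. By Lemma
\ref{lem.basic}(i) and (\ref{eq.szego}), its covariance matrix is at most
$(1+o(1))\mathcal I_n^{-1}I$. The function $\E\tilde\theta-P_M\theta$ is the
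$J$-orthogonal projection of $\theta-P_M\theta$ onto $V_M$. So (\ref{eq.tail}) and
(\ref{eq.szego}) give
\[
 \|\E\tilde\theta-P_M\theta\|_2^2\le CM^{-2\alpha}=o(r_n).
\]
By (\ref{eq.pinsker}), the estimator $\sum_j\lambda_j\tilde\theta_j\phi_j$ has risk
at most $(1+o(1))r_n$ on $\mathcal S$.

For the lower bound we verify the conditions of Theorem \ref{thm.exact}(ii). The
choice $\Omega=\operatorname{diag}(s_j)$ gives $\Phi\ge(1-o(1))r_n$, by
(\ref{eq.szego}) and (\ref{eq.pinsker}). Also $\Phi\le CR(\mathcal S)\to0$.
Finally, if $|h|_\alpha^2/Q+J(h)\le1$, then (\ref{eq.tail}) and (\ref{eq.szego})
give
\[
 \|h\|_2^2\le CN^{-1}J(P_Mh)+CM^{-2\alpha}\le C\big(N^{-1}+M^{-2\alpha}\big)=o(r_n).
\]
Thus $w^2=o(\Phi)$, and $R(\mathcal S)\sim\Phi\ge(1-o(1))r_n$.
\end{proof}

\begin{cor}\label{cor.conj}
Let $K(s,t)=(t-s)^q$ with $q>-1/2$. For every $\alpha>0$,
\[
 R(\mathcal C)^{1/2}\asymp n^{-\alpha/[(2q+2)(2\alpha+1)]}.
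\]
For $\alpha>1/2$, Theorem \ref{thm.conv}(ii) holds with
\[
 \mathcal I_n\sim\frac{2q+1}{2u^2(2q+2)^2\sin\big(\pi/(2q+2)\big)}
 \Big(\frac{\Gamma(q+1)^2\,un}{\tau^2}\Big)^{1/(2q+2)} .
\]
\end{cor}

\begin{proof}
Assumption (K) holds with $\gamma=1$, $F(z)=\Gamma(q+1)(1+z)^{-q-1}$ and
$\kappa(\omega)=\Gamma(q+1)\omega^{-q-1}$. With $\beta=2q+2$, the functions $b_n$
converge in $L_2$ to $(1+|\omega|^\beta)^{-1}$. It remains to use
\[
 \int_0^\infty(1+x^\beta)^{-2}dx=\frac{(\beta-1)\pi}{\beta^2\sin(\pi/\beta)} .
 \qedhere
\]
\end{proof}

For $q=0$ this gives $\mathcal I_n\sim\sqrt n/(8\tau u^{3/2})$, in agreement with
\cite{GJ,Rei}. Theorem \ref{thm.hoelder} also gives sharp rates well outside
assumption (K), as the next two examples show.

\begin{cor}\label{cor.ex}
Let $\alpha>0$ and fix $\tau$. Then $R(\mathcal C)\asymp N^{-2\alpha/(2\alpha+1)}$,
where
\begin{itemize}
\item[(i)] $N=n^{1/6}$ for $K(s,t)=k(t-s)$ with $k(t)=t+\mathbb I_{\{t\ge1/2\}}$;
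\item[(ii)] $N=\log n/\log\log n$ for $k_i(s)=\exp(-(i/n-s)^2/2)$, $s\in[0,1]$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Divide $I=[1/2,1]$ into cells of equal length $\delta\asymp n^{-1/6}$. Let
$\mathcal H\subset L_2(I)$ consist of the functions that are orthogonal to the
quadratic polynomials on every cell. Extend $f\in\mathcal H$ by zero, and let
$f^{[m]}$ be its $m$-fold primitive. For $m\le3$ it vanishes outside $I$ and at all
cell boundaries. For $g=f-f^{[1]}(\cdot+1/2)$ and $0\le t\le1$,
\[
 \int_0^tk(t-s)g(s)\,ds=g^{[2]}(t)+g^{[1]}(t-1/2)=-f^{[3]}(t+1/2).
\]
Since $\langle f,Bf\rangle=\min_g(\|f-g\|_2^2+|Tg|^2)$, we obtain
\[
 \langle f,Bf\rangle\le\|f^{[1]}\|_2^2+C\sum_{i=1}^nf^{[3]}(i/n+1/2)^2 .
\]
For an orthonormal basis $(f_j)$ of $\mathcal H$, Bessel's inequality on the cell
containing $t$ gives $\sum_jf_j^{[m]}(t)^2\le\delta^{2m-1}$. The space $\mathcal H$
has codimension at most $C/\delta$. Hence
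\[
 \iint_{I\times I}B^2\le\Tr(\mathbb I_IB\mathbb I_I)
 \le C\big(\delta^{-1}+\delta+n\delta^5\big)\le Cn^{1/6},
\]
and Theorem \ref{thm.hoelder}(i) gives the lower bound.

For the upper bound, divide $[0,1]$ into an even number of equal cells of length
$\delta\sim An^{-1/6}$. Let $\psi$ be a rescaled smooth bump of height one inside a
cell, and put $\varphi=\psi''+\psi'''(\cdot+1/2)$ on $[0,1]$. Integration by parts
gives
\[
 \int_s^1\varphi(t)k(t-s)\,dt=\psi(s),\qquad s\in[0,1].
\]
Let $a_i=\tau\varphi(i/n)/(n\sqrt u)$. The error bound for Riemann sums of
functions of bounded variation gives $\|T^*a-\psi\|_\infty\le C/(n\delta^3)$.
Moreover $|a|^2\le C/(n\delta^5)$ and $\|\psi\|_2^2\asymp\delta$. For large $A$ and
$n$, (\ref{eq.rho}) shows that $\rho(\psi/\|\psi\|_2)\ge3/4$. Apply Theorem
\ref{thm.hoelder}(ii).

(ii) Write $k_i(s)=e^{-t_i^2/2}e^{-s^2/2}e^{t_is}$ with $t_i=i/n$. Truncating the
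series of $e^{t_is}$ shows that $T$ is within Hilbert--Schmidt distance
$C\sqrt n/m!$ of an operator of rank at most $m$. Thus
$\Tr B^2\le m+Cn/(m!)^2$. A suitable $m\asymp N$ gives $\Tr B^2\le CN$, and the
lower bound follows.

For the upper bound let $m\sim N/4$ be odd and put $\delta=\lfloor n/m\rfloor/n$.
For $0\le j<m$, the average of $e^{t_i^2/2}k_i(s)$ over
$j\delta<t_i\le(j+1)\delta$ equals $e^{j\delta s}g_0(s)$. Here $g_0\asymp1$ does not
depend on $j$. Given $s_0\in[0,1]$, put
\[
 y=\frac{e^{\delta s}-e^{\delta s_0}}{4\delta},\qquad
 G(s)=\frac{\sin(m\arcsin y)}{my}.
\]
Then $|y|\asymp|s-s_0|$ and $|y|\le1/2$. Up to sign, the numerator of $G$ is the
Chebyshev polynomial of degree $m$. So $G$ is a polynomial of degree $m-1$ in
$e^{\delta s}$, with coefficients bounded by $(Cm)^m$. Consequently $g_0G=T^*a$ with
\[
 |a|^2\le(Cm)^{2m+2}/n=o(1/m).
\]
We have $\|g_0G\|_2^2\asymp1/m$, and the set $\{|s-s_0|>A/m\}$ contributes at most
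$C/(Am)$. Take cells of length at least $2A/m$, and let $s_0$ be the center of a
cell. For large $A$ and $n$, the normalized restriction $e$ of $g_0G$ to that cell
satisfies $\rho(e)\ge3/4$, by (\ref{eq.rho}). Apply Theorem \ref{thm.hoelder}(ii).
\end{proof}

\begin{appendices}

\section{Technical tools}

We use van Trees' inequality in the following form \cite{GL}. Consider a smooth
parametric model on $\R^m$ and a compactly supported prior density whose square
root is Lipschitz. Let $I_\pi$ be the Fisher information matrix of the prior. If
the Fisher information of the model is at most $\bar I$ on the support, then every
estimator has Bayes risk
\begin{equation}\label{eq.vt}
 \E|\hat a-a|^2\ge\Tr(I_\pi+\bar I)^{-1}.
\end{equation}

\begin{lem}\label{lem.vt}
Let $\|\cdot\|_\circ$ be a norm on $V_M$. Suppose that $\theta_*+h\in\mathcal S$
and $\theta_*+h\ge v>0$ whenever $\|h\|_\circ\le1$. Let $H\sim\mathcal N(0,\Omega)$
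with $\Omega$ positive definite. Assume that, for some $0<\lambda\le\eta/2$,
\[
 \E\|H\|_\circ\le1-2\eta,\qquad
 \|\Omega^{1/2}z\|_\circ\le\lambda|z|\quad\text{for all }z .
\]
Then
\[
 R(\mathcal S)\ge\min\Big(\frac{v^2}{u^2},\
 \frac{1-\lambda^2/\eta^2}{(1+2\lambda/\eta)^2}\Big)\Tr\big(\Omega^{-1}+J\big)^{-1}.
\]
For any norm, $\|\Omega^{1/2}z\|_\circ^2\le|z|^2\,\E\|H\|_\circ^2$.
\end{lem}

\begin{proof}
Let $\varphi$ be the standard normal density on $V_M$, and put
\[
 \chi(z)=\min\big(1,\ \eta^{-1}(1-\|\Omega^{1/2}z\|_\circ)_+\big).
\]
This function is $(\lambda/\eta)$-Lipschitz. By the Gaussian Poincar\'e inequality,
$\|H\|_\circ$ has variance at most $\lambda^2$. Chebyshev's inequality then gives
$\int\chi^2\varphi\ge1-\lambda^2/\eta^2$.

Take $\theta=\theta_*+\Omega^{1/2}z$, where $z$ has density proportional to
$\chi^2\varphi$. For a unit vector $e$,
\[
 2\partial_e(\chi\sqrt\varphi)=\big(2\partial_e\chi-\chi\langle z,e\rangle\big)\sqrt\varphi
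\]
has $L_2$-norm at most $1+2\lambda/\eta$. So the prior information for
$\theta-\theta_*$ is at most
$(1+2\lambda/\eta)^2(1-\lambda^2/\eta^2)^{-1}\Omega^{-1}$. Apply (\ref{eq.vt}) and
Lemma \ref{lem.basic}(ii).

For the last claim, let $\ell$ be a linear form of dual norm one. Then
\[
 \ell(\Omega^{1/2}z)^2\le|z|^2\,\E\,\ell(H)^2\le|z|^2\,\E\|H\|_\circ^2 .\qedhere
\]
\end{proof}

The last lemma takes the place of a spectral decomposition. Under (K) put
\[
 m_n(\omega)=\frac{F(iN\omega)}{\kappa(N)},\qquad
 b_n=\frac{|m_n|^2}{1+|m_n|^2},\qquad
 B^\circ(s,t)=N\check b_n\big(N(s-t)\big),
\]
where $\check b_n$ is the inverse Fourier transform of $b_n$. We extend $B(s,t)$ by
zero to $\R^2$, and write $b(D)$ for the Fourier multiplier with symbol $b$.

\begin{lem}\label{lem.local}
Assume (K), and let $I\subset[0,1]$ denote an interval of length $1/N$.
\begin{itemize}
\item[(a)] The sequence $(b_n)$ is relatively compact in $L_2(\R)$, and
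$\int b_n^2\asymp1$. For $0<|\omega|\le1$,
$\liminf_nb_n(\omega)\ge1-C|\omega|^{2\beta_1}$.
\item[(b)] For large $n$ and all $I$, $\int_I\int_\R B(s,t)^2\,dt\,ds\le C$.
\item[(c)] For every $\eps>0$ there is an $A$ such that, for large $n$,
\[
 \int_I\int_\R\big(B(s,t)-B^\circ(s,t)\big)^2dt\,ds\le\eps
 \qquad\text{whenever }\dist(I,\{0,1\})\ge A/N .
\]
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: the multipliers.} By (K) there is an $\omega_0$ such that
\begin{equation}\label{eq.mbound}
 c\min\big(|\omega|^{-\beta_1},|\omega|^{-\beta_2}\big)\mathbb I_{\{|\omega|\ge\omega_0/N\}}
 \le|m_n(\omega)|\le C\big(|\omega|^{-\beta_1}+|\omega|^{-\beta_2}\big).
\end{equation}
For $|\omega|<\omega_0/N$ the upper bound holds because $F$ is bounded and
$\kappa(N)\ge cN^{-\beta_2}$. By Helly's theorem, every subsequence has a further
subsequence along which $|m_n|$ converges almost everywhere. Dominated convergence
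and (\ref{eq.mbound}) now give (a).

Along such a subsequence, $\log|m_n|$ converges in $L_1(d\omega/(1+\omega^2))$.
Indeed, the set $\{|\omega|<\omega_0/N\}$ contributes $O(N^{-1}\log N)$, and
elsewhere (\ref{eq.mbound}) provides a majorant. Since $F$ is outer and real on the
positive axis, the argument of $m_n$ is, up to a fixed constant, the conjugate
function of $\log|m_n|$. By Kolmogorov's weak type inequality, conjugation takes
$L_1$-convergence to convergence in measure \cite[Chapter III]{Gar}. After passing
to a further subsequence, $m_n\to m$ almost everywhere. Then
$b_n\to b=|m|^2/(1+|m|^2)$ in $L_2$.

{\it Step 2: rescaling.} Let $I=[s_n,s_n+1/N]$ and substitute $x=N(s-s_n)$. The
interval $I$ becomes $[0,1]$, and $[0,1]$ becomes an interval $E_n$. The design
points become points $y_i$ with spacing
\[
 \Delta=N/n\le CN^{1-2\beta_1}\to0 .
\]
Identify $\R^n$ isometrically with the functions that are constant on each
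$(y_i-\Delta,y_i]$. Let $\tilde k_n$ be the function with Fourier transform $m_n$.
Then $T$ becomes the operator on $L_2(\R)$ given by
\[
 T_nf(y)=\int_{E_n}e^{\gamma(y_i-x)/N}\tilde k_n(y_i-x)f(x)\,dx,
 \qquad y\in(y_i-\Delta,y_i],
\]
and by $T_nf=0$ outside $E_n$. The operator $B$ becomes $B_n=I-(I+T_n^*T_n)^{-1}$,
and $B^\circ$ becomes $b_n(D)$. The integrals in (b) and (c) equal
$\|B_n\mathbb I_{[0,1]}\|_F^2$ and $\|(B_n-b_n(D))\mathbb I_{[0,1]}\|_F^2$.

{\it Step 3: approximation by finite rank.} Fix an integer $r\ge\beta_2$. Divide
$[0,1]$ into intervals $I'$ of equal length $\delta\ge\Delta$. Let $\mathcal P$ be
the space of polynomials of degree less than $r$. Let $\Pi_n$ be the orthogonal
projection onto the functions in $L_2[0,1]$ that belong to
$e^{-\gamma x/N}\mathcal P$ on every $I'$.

Put $I''=I'+[0,\delta]$. The space $\mathcal P$ is translation invariant, so for
$y\in[y_i,y_i+\Delta]$,
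\[
 \dist_{L_2(I')}\big(\tilde k_n(y_i-\cdot),\mathcal P\big)
 \le\dist_{L_2(I'')}\big(\tilde k_n(y-\cdot),\mathcal P\big).
\]
Apply Plancherel's theorem to an orthonormal basis of the complement of
$\mathcal P$ in $L_2(I'')$. With Taylor's formula and (\ref{eq.mbound}), this gives
\begin{align*}
 \Delta\sum_i\dist^2_{L_2(I')}\big(\tilde k_n(y_i-\cdot),\mathcal P\big)
 &\le\frac1{2\pi}\int|m_n(\omega)|^2
 \dist^2_{L_2(I'')}\big(e^{i\omega\,\cdot},\mathcal P\big)\,d\omega\\
 &\le C\delta\int|m_n(\omega)|^2\min\big(1,|\delta\omega|^{2r}\big)\,d\omega
 \le C\delta^{2\beta_1}.
\end{align*}
The exponential factors in $T_n$ are bounded on $E_n$, and
$\|B_nf\|_2\le\|T_nf\|_2$. Summing over $I'$, we obtain
\begin{equation}\label{eq.rank}
 \|B_n(\mathbb I_{[0,1]}-\Pi_n)\|_F^2\le C\delta^{2\beta_1-1}.
\end{equation}
For $\delta=1$ the projection has rank $r$, and (b) follows.

{\it Step 4: strong convergence.} Suppose that (c) fails for some $\eps$. Then there
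is a subsequence along which $E_n$ exhausts $\R$ and the integral in (c) exceeds
$\eps$. By Step 1 we may assume that $m_n\to m$ almost everywhere. We claim that
$B_n\to b(D)$ strongly. Let $\mathcal D=\{\psi^{(r)}:\psi\in C_c^\infty(\R)\}$.

Let $f\in\mathcal D$ and $f_n(x)=e^{\gamma x/N}f(x)$. By (\ref{eq.mbound}) and
dominated convergence, $m_n(D)f\to m(D)f$ in the Sobolev space $H^1(\R)$. Sampling
on the grid changes a function $g$ by at most $\Delta\|g'\|_2$ in $L_2$. Hence
$f_n\to f$ and $T_nf_n\to m(D)f$ in $L_2$.

Let $a=\psi^{(r)}\in\mathcal D$, and put $\nabla\psi=(\psi-\psi(\cdot-\Delta))/\Delta$.
Let $a_n$ be the step function with values $e^{-\gamma y_i/N}\nabla^r\psi(y_i)$. Then
$a_n\to a$ in $L_2$. We have $T_n^*a_n=\mathbb I_{E_n}e^{-\gamma x/N}g_n$, where
$g_n$ has Fourier transform $\bar m_nA_n$ and
\[
 A_n(\omega)=\Delta\sum_j\nabla^r\psi(y_j)e^{-i\omega y_j}.
\]
The function $A_n$ converges pointwise to $\hat a$, and $|A_n|$ has period
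$2\pi/\Delta$. Summation by parts gives
$|A_n(\omega)|\le C\min(|\omega|^r,|\omega|^{-1})$ for $|\omega|\le\pi/\Delta$. On
this range dominated convergence applies. The other frequencies contribute at most
$C\sum_{j\ge1}(j/\Delta)^{-2\beta_1}\to0$ to $\|g_n\|_2^2$. Hence
$T_n^*a_n\to\bar m(D)a$ in $L_2$.

Consider the following operators on $L_2\oplus L_2$:
\[
 \mathcal A_n=\begin{pmatrix}I&T_n^*\\-T_n&I\end{pmatrix},\qquad
 \mathcal A=\begin{pmatrix}I&\bar m(D)\\-m(D)&I\end{pmatrix}.
\]
Each is the identity plus a skew-adjoint operator, so its inverse has norm at most
one. The upper left blocks of the inverses are $I-B_n$ and $I-b(D)$. We have shown
that for every $z\in\mathcal D^2$ there are $z_n\to z$ with
$\mathcal A_nz_n\to\mathcal Az$. It follows that
$\mathcal A_n^{-1}\mathcal Az\to z$.

The set $\mathcal A\mathcal D^2$ is dense. Indeed, let $(h_1,h_2)$ be orthogonal to
it. Then the tempered functions $\omega^r(\hat h_1-\bar m\hat h_2)$ and
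$\omega^r(m\hat h_1+\hat h_2)$ vanish, which forces $h_1=h_2=0$. Thus
$\mathcal A_n^{-1}\to\mathcal A^{-1}$ strongly, and the claim follows.

{\it Step 5: conclusion.} For fixed $\delta$, the finite rank projections $\Pi_n$
converge in Hilbert--Schmidt norm to the projection $\Pi$ onto piecewise
polynomials. By Step 4, $\|B_n\Pi_n-b(D)\Pi\|_F\to0$. The operator
$b(D)\mathbb I_{[0,1]}$ is Hilbert--Schmidt because $b\in L_2$, so
$\|b(D)(\mathbb I_{[0,1]}-\Pi)\|_F\to0$ as $\delta\to0$. Together with
(\ref{eq.rank}) this shows that $\|(B_n-b(D))\mathbb I_{[0,1]}\|_F\to0$. Since
$b_n\to b$ in $L_2$, the integral in (c) tends to zero along the subsequence. This
is a contradiction.
\end{proof}

\end{appendices}

\end{document}
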